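\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathcal M}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\nb}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ao}{\mathring A}
\newcommand{\ho}{\mathring h}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A maximum principle proof of the convergence theorem for pinched submanifolds of $\cp^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pipoli and Sinestrari proved that mean curvature flow takes a pinched submanifold of small codimension in $\cp^n$ either to a round point or to a totally geodesic $\cp^{m/2}$. We give a short proof of their theorem. One application of the scalar maximum principle yields both the improvement of pinching and the gradient estimate, for finite and infinite maximal time alike. The proof uses no integral estimates, no analysis of blow-up limits and no earlier convergence theorem.
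\end{abstract}

\section{Introduction}

Let $\mm$ be a closed connected manifold of dimension $m$, and let $F_0$ immerse it with codimension $k=2n-m$ in $\cp^n$, equipped with the Fubini--Study metric of holomorphic sectional curvature $4$. We write $A$ for the second fundamental form and $H$ for the mean curvature vector. The mean curvature flow
\[
\partial_tF=H,\qquad F(\cdot,0)=F_0,
\]
has a smooth solution on a maximal interval $[0,T)$, and we set $F_t=F(\cdot,t)$ and $\mm_t=F_t(\mm)$. Our purpose is to give a simple proof of the following theorem of Pipoli and Sinestrari \cite{PS}.

\begin{Theorem}\label{main}
Assume that $k=1$ and $n\ge3$, or that $n\ge 7$ and $2\le k<\frac{m-3}{4}$. Suppose that $\mm_0$ satisfies everywhere
\begin{equation}\label{pinch}
|A|^2<\frac{|H|^2}{m-1}+b,\qquad\text{where}\quad
b=\begin{cases}2&\text{if }k=1,\\[1mm] \dfrac{m-3-4k}{m}&\text{if }k\ge2.\end{cases}
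\end{equation}
Then every $\mm_t$ satisfies \eqref{pinch}, and the flow behaves in one of two ways:
\begin{itemize}
\item[1)] $T<\infty$ and $\mm_t$ shrinks to a point as $t\to T$;
\item[2)] $T=\infty$ and $F_t$ converges smoothly to a totally geodesic embedding.
\end{itemize}
In the second case $m$ is even and the limit is a linear subspace $\cp^{m/2}$.
\end{Theorem}

We also show that the point in 1) is round, in the sense that the rescaled immersions converge smoothly to an embedded sphere (Proposition \ref{round}). This recovers the topological consequence drawn in \cite{PS}.

\begin{Corollary}
Under the same assumptions, $\mm$ is diffeomorphic to $\mathbb S^m$, or else $m$ is even and $\mm$ is diffeomorphic to $\cp^{m/2}$.
\end{Corollary}

Theorems of this kind begin with Huisken's work on hypersurfaces \cite{H1,H2,H3}, which was carried to higher codimension by Andrews and Baker \cite{AB}, Baker \cite{Ba}, and Liu, Xu and Zhao \cite{LXZ}. Lei and Xu \cite{LX} later weakened the hypotheses of Theorem \ref{main}, and Koike \cite{Ko} studied other rank one symmetric spaces. The central difficulty is to show that the traceless part $\Ao$ of $A$ is of lower order where the curvature is large.

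Two methods have been used for this step. Huisken's, which is followed in \cite{PS}, combines a Poincar\'e-type inequality, $L^p$ bounds, the Michael--Simon inequality and Stampacchia iteration. In \cite{PS} it is followed by two gradient estimates, one for $T<\infty$ and one for $T=\infty$, and by an appeal to the convergence theorem of \cite{LXZ}. The second method proves a gradient estimate first, then extracts blow-up limits by compactness and identifies them. It was used by Baker and Nguyen \cite{BN} in the sphere, and by Vogiatzi \cite{V} in $\cp^n$ under a weaker pinching condition in higher dimensions. Chow's recent theorem on tensorial pinching in Euclidean space \cite{Cw} also passes through blow-up limits.

We need neither method. Consider the functions
\[
U=\frac{|H|^2}{m-1}+b-|A|^2,\qquad \Phi=|\Ao|^2+\ep\,\frac{|\nb A|^2}{U}.
\]
The computation that preserves the pinching shows that $U$ is a supersolution, and $|\Ao|^2$ a subsolution, of the same linear equation $(\partial_t-\Delta)u=Vu$. To compare $|\Ao|^2$ with a lower power of $U$, one needs an additional term $-\theta U|\Ao|^2$ with $\theta>0$. The second summand of $\Phi$ supplies it. Its evolution contains a negative multiple of $|\nb^2A|^2/U$, and the Ricci identity bounds $|\nb^2A|$ from below in terms of $U|\Ao|$, because the sectional curvature of $\mm_t$ is at least $U/2$. For small $\ep$ and $\sigma$ the maximum principle then gives
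\[
\Phi\le Ce^{-\sigma t}\,U^{1-\sigma},
\]
and both parts of Theorem \ref{main} follow from this inequality.

Several ingredients come from earlier work. The splitting of $A$ along $H$ is that of \cite{AB}, and our estimate of the ambient curvature terms follows \cite{LX}. Dividing $|\nb A|^2$ by pinching functions to gain a negative quartic term is the idea of the gradient estimate of Huisken and Sinestrari \cite{HS}. Commutation identities for $\nb^2A$ underlie the integral inequalities of \cite{H1} and \cite{BH}, and our use of Myers' theorem is that of \cite{Ha,H1}. The step which is new, as far as we know, is to retain the Hessian term in the gradient computation and use it pointwise to improve the pinching.

Section 2 lists the general facts about the flow that we quote and proves three elementary lemmas. Section 3 shows that the pinching is preserved, and Section 4 contains the estimate for $\Phi$. The cases $T<\infty$ and $T=\infty$ are concluded in Sections 5 and 6.

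\section{Preliminaries}

The hypotheses of Theorem \ref{main} are in force throughout. They give $m\ge5$, $m>k$ and $0<b\le2$; when $k\ge2$ they also give $m\ge12$ and $b<1$. The letters $C,c$ denote positive constants that depend only on the initial immersion and may change from line to line. We write $\Box=\partial_t-\Delta$.

The curvature tensor of $\cp^n$ is parallel and is given, in terms of the complex structure $J$, by
\begin{equation}\label{Rbar}
\begin{split}
\bar R(X,Y,Z,W)={}&\la X,Z\ra\la Y,W\ra-\la X,W\ra\la Y,Z\ra+\la X,JZ\ra\la Y,JW\ra\\
&-\la X,JW\ra\la Y,JZ\ra+2\la X,JY\ra\la Z,JW\ra .
\end{split}
\end{equation}
In particular the plane spanned by orthonormal $X,Y$ has curvature $1+3\la X,JY\ra^2$.

We use orthonormal frames, with Latin indices tangent and Greek indices normal, and we sum over repeated indices. Put $h^\alpha=\la A,e_\alpha\ra$ and $\Ao=A-\frac1mH\otimes g$. At each point let $\nu$ be a unit normal with $H=|H|\nu$, chosen arbitrarily where $H=0$, and set
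\[
h=\la A,\nu\ra,\qquad A^-=A-h\otimes\nu .
\]
Then $A^-$ is traceless and $|\Ao|^2=|\ho|^2+|A^-|^2$. If $k=1$, then $A^-=0$. We shall never differentiate $\nu$, $h$ or $A^-$.

Let $\nb_t$ be the metric connection obtained by projecting the ambient time derivative to the tangent and normal bundles. The metric satisfies $\partial_tg=-2\la H,A\ra$, and by \cite{AB,Ba}
\begin{equation}\label{evA}
\begin{split}
(\nb_t-\Delta)A_{ij}={}&\la A_{ij},A_{pq}\ra A_{pq}+\la A_{iq},A_{pq}\ra A_{pj}+\la A_{jq},A_{pq}\ra A_{pi}\\
&-2\la A_{ip},A_{jq}\ra A_{pq}+2\bar R_{ipjq}A_{pq}-\bar R_{ljlp}A_{pi}-\bar R_{lilp}A_{pj}\\
&+\big(h^\alpha_{ij}\bar R_{l\alpha l\beta}-2h^\alpha_{jp}\bar R_{ip\alpha\beta}-2h^\alpha_{ip}\bar R_{jp\alpha\beta}\big)e_\beta .
\end{split}
\end{equation}
We also use the following standard facts, none of which involves pinching.

\begin{itemize}
\item[(S1)] If $T<\infty$, then $|A|$ is unbounded \cite[Proposition 3.11]{Sm}. Since $\Box|A|^2\le C(1+|A|^2)^2$, it follows that $1+\max_{\mm_t}|A|^2\ge c/(T-t)$.
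\item[(S2)] If $1+|A|^2\le\Lambda$ on the time interval $[t-\Lambda^{-1},t]$, then $|\nb^jA|^2\le C_j\Lambda^{j+1}$ at time $t$, for every $j$. These are the usual derivative estimates \cite{AB,LXZ}.
\item[(S3)] A tensor $S$ on a closed manifold satisfies $\sup|\nb S|^2\le C\sup|S|\,\sup|\nb^2S|$, with $C$ independent of the metric. This is Landau's inequality on $\mathbb R$, applied along geodesics in parallel frames.
\item[(S4)] If metrics $g(t)$ on $\mm$ satisfy $\int^T\sup|\nb^j\partial_tg|\,dt<\infty$ for all $j\ge0$, they converge smoothly to a metric as $t\to T$ \cite[Appendix A]{Br}. Suppose in addition that they are induced by uniformly convergent immersions with each $|\nb^jA|$ bounded. Then $\nb dF=A$ bounds the immersions in every $C^j$, so they converge smoothly to an immersion. Here the target metric may depend on $t$, provided it converges smoothly.
\end{itemize}

The first lemma draws two consequences from the Codazzi equation
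\[
\la\nb_XA(Y,Z)-\nb_YA(X,Z),\xi\ra=-\bar R(X,Y,Z,\xi).
\]
Inequalities of the same type appear in \cite{H2,PS,LX}.

\begin{Lemma}\label{codazzi}
For all unit vectors $X$ tangent and $\xi$ normal to $\mm_t$ we have
\[
1)\quad |\nb H|^2\le\frac{m+4}{3}\,|\nb A|^2,\qquad\qquad 2)\quad|\la X,J\xi\ra|\le|\nb A| .
\]
\end{Lemma}

\begin{proof}
Fix $\xi$, choose $e_2,\dots,e_m$ orthogonal to $J\xi$, and put $S_{ijl}=\la\nb_iA_{jl},\xi\ra$. By \eqref{Rbar}, $\bar R(e_i,e_j,e_j,\xi)=3\la e_i,Je_j\ra\la e_j,J\xi\ra$, which vanishes for $j\ge2$. Hence $S_{ijj}=S_{jij}=S_{jji}$ for each $j\ge2$. For fixed $i$, the Cauchy--Schwarz inequality gives
\[
\Big(\sum_jS_{ijj}\Big)^2\le\Big(2+\frac{m-2}{3}\Big)\Big(\sum_{j\in\{1,i\}}S_{ijj}^2+\sum_{j\notin\{1,i\}}\big(S_{ijj}^2+S_{jij}^2+S_{jji}^2\big)\Big).
\]
When we sum over $i$, no entry of $S$ occurs twice on the right. Summing also over an orthonormal basis of normals $\xi$ proves 1).

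Since $m>k$, there is a unit tangent vector $Y$ with $JY$ tangent. Then \eqref{Rbar} gives $\bar R(Y,JY,X,\xi)=-2\la X,J\xi\ra$, and 2) follows from the Codazzi equation.
\end{proof}

The next inequality is due to Chen \cite{Ch}.

\begin{Lemma}\label{chen}
Every sectional curvature $K$ of $\mm_t$ satisfies $2K\ge 2+\frac{1}{m-1}|H|^2-|A|^2$.
\end{Lemma}

\begin{proof}
Let $e_1,e_2$ span the plane. For each $\alpha$,
\[
\frac{(\tr h^\alpha)^2}{m-1}\le(h^\alpha_{11}+h^\alpha_{22})^2+\sum_{l>2}(h^\alpha_{ll})^2\le|h^\alpha|^2+2\big(h^\alpha_{11}h^\alpha_{22}-(h^\alpha_{12})^2\big).
\]
Sum over $\alpha$, and use the Gauss equation and $\bar R_{1212}\ge1$.
\end{proof}

\begin{Lemma}\label{evgrad}
Along the flow, $\Box|\nb A|^2\le-2|\nb^2A|^2+C(1+|A|^2)|\nb A|^2$.
\end{Lemma}

\begin{proof}
Let $E$ and $O$ denote the components of $\bar R$ with an even and an odd number of normal arguments, and let $*$ denote a contraction with constant coefficients. By \eqref{Rbar}, each nonzero term of $O$ has a factor $\la X,J\xi\ra$ with $X$ tangent and $\xi$ normal. Thus $|O|\le C|\nb A|$ by Lemma \ref{codazzi}. Since $\bar R$ is parallel, the Gauss--Weingarten formulas give $\nb E=O*A$.

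The right side of \eqref{evA} has the form $A*A*A+E*A$. By the Gauss and Ricci equations, the curvatures of the tangent and normal bundles have the form $A*A+E$ in two space directions, and $A*\nb A+O*A$ in the directions $\partial_t,e_i$. Differentiating \eqref{evA} and commuting derivatives therefore gives
\[
(\nb_t-\Delta)\nb A=A*A*\nb A+E*\nb A+O*A*A .
\]
The right side has norm at most $C(1+|A|^2)|\nb A|$. Take the inner product with $\nb A$.
\end{proof}

\section{Invariance of pinching}

In this section we compare the evolution of $|\Ao|^2$ with that of its expected upper bound. We set
\[
W=\frac{|H|^2}{m(m-1)}+b,\qquad U=W-|\Ao|^2=\frac{|H|^2}{m-1}+b-|A|^2,
\]
so that \eqref{pinch} reads $U>0$. By \eqref{Rbar} we have $\bar R(e_l,\xi,e_l,\xi)=m|\xi|^2+3|(J\xi)^\top|^2$ for every normal $\xi$. Hence \eqref{evA} gives
\begin{align}
\tfrac12\Box|H|^2&=-|\nb H|^2+\big(|h|^2+m+3|(J\nu)^\top|^2\big)|H|^2,\label{evH}\\
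\tfrac12\Box|\Ao|^2&=-|\nb\Ao|^2+Q+I+II+III,\label{evAo}
\end{align}
where
\begin{gather*}
Q=\sum_{\alpha,\beta}\Big(\la h^\alpha,h^\beta\ra^2+\big|[h^\alpha,h^\beta]\big|^2\Big)-\frac1m|H|^2|h|^2,\\
I=2\bar R_{ipjq}h^\alpha_{pq}h^\alpha_{ij}-2\bar R_{ljlp}h^\alpha_{pi}h^\alpha_{ij},\qquad
II=m|\Ao|^2+3|(J\Ao)^\top|^2,\\
III=-4\bar R_{jp\alpha\beta}\ho^\alpha_{ip}\ho^\beta_{ij}.
\end{gather*}
In $III$ the trace parts have dropped out because $\bar R_{jp\alpha\beta}$ is skew in $j,p$.

\begin{Lemma}\label{ambient}
We have $I+II+III\le-(m+1-4k)|\Ao|^2$.
\end{Lemma}

\begin{proof}
Let $P$ be the skew matrix $P_{ij}=\la e_i,Je_j\ra$, and put $u_\alpha=(Je_\alpha)^\top$ and $J_{\alpha\beta}=\la e_\alpha,Je_\beta\ra$. If $h^\alpha$ is diagonal with eigenvalues $\lambda_i$, its contribution to $I$ is $-\sum_{i,p}(1+3P_{ip}^2)(\lambda_i-\lambda_p)^2$. Therefore
\[
I=-2m|\Ao|^2-3\sum_\alpha\big|[P,\ho^\alpha]\big|^2 .
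\]
By \eqref{Rbar}, $\bar R_{jp\alpha\beta}=(u_\alpha\wedge u_\beta)_{jp}+2J_{\alpha\beta}P_{jp}$, where the matrix $u_\alpha\wedge u_\beta=u_\alpha\otimes u_\beta-u_\beta\otimes u_\alpha$ has operator norm at most $1$. The symmetric part of $P\ho^\alpha$ is $\frac12[P,\ho^\alpha]$, so
\begin{align*}
III&=-4\sum_{\alpha\ne\beta}\big\la\ho^\beta,(u_\alpha\wedge u_\beta)\ho^\alpha\big\ra-4\sum_\alpha\Big\la\sum_\beta J_{\alpha\beta}\ho^\beta,[P,\ho^\alpha]\Big\ra\\
&\le4(k-1)|\Ao|^2+3|(J\Ao)^\perp|^2+3\sum_\alpha\big|[P,\ho^\alpha]\big|^2 .
\end{align*}
Add the three terms and use $|(J\Ao)^\top|^2+|(J\Ao)^\perp|^2=|\Ao|^2$.
\end{proof}

We now define
\[
V=2(|h|^2-\mu),\qquad\text{where }\mu=m-3\text{ if }k=1,\quad\mu=1\text{ if }k\ge2 .
\]
This function may be discontinuous where $H=0$. It is bounded on compact time intervals, which is all that the maximum principle requires of a zero order coefficient.

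\begin{Lemma}\label{reaction}
At any point where $U\ge0$,
\begin{align}
\Box|\Ao|^2&\le-2|\nb\Ao|^2+V|\Ao|^2-2W|A^-|^2,\label{r1}\\
\Box W&\ge-\frac{2}{m(m-1)}|\nb H|^2+VW.\label{r2}
\end{align}
\end{Lemma}

\begin{proof}
If $k=1$, then $Q=|h|^2|\Ao|^2$, and \eqref{r1} follows from Lemma \ref{ambient}. If $k\ge2$, take $\nu$ as the first normal vector. The term of the sum in $Q$ with $e_\alpha=e_\beta=\nu$ is $|h|^4$. In every other term one of the two matrices is traceless, so that term is at most $5|\ho^\alpha|^2|\ho^\beta|^2$. Thus
\[
Q\le|h|^2|\ho|^2+5\big(|\Ao|^4-|\ho|^4\big)\le|h|^2|\Ao|^2-\big(|h|^2-10|\Ao|^2\big)|A^-|^2 .
\]
We have $|h|^2\ge|H|^2/m=(m-1)(W-b)$, $|\Ao|^2\le W$ and $m\ge12$. Hence $|h|^2-10|\Ao|^2\ge W-mb$, and
\[
Q\le(|h|^2+mb)|\Ao|^2-W|A^-|^2 .
\]
Since $mb-(m+1-4k)=-4<-\mu$, Lemma \ref{ambient} again gives \eqref{r1}.

For \eqref{r2}, let $m'=m+3$ if $k=1$ and $m'=m$ otherwise. By \eqref{evH} it suffices to show that $(W-b)(|h|^2+m')\ge W(|h|^2-\mu)$, that is,
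\[
b|h|^2\le(m'+\mu)(W-b)+\mu b .
\]
Now $U\ge0$ gives $|h|^2\le m(W-b)+b$, so we only need $mb\le m'+\mu$ and $b\le\mu$. For $k=1$ these read $2m\le2m$ and $2\le m-3$. For $k\ge2$ they follow from $b<1$.
\end{proof}

\begin{Proposition}\label{invariance}
The inequality $U>0$ holds on $[0,T)$. Moreover,
\begin{gather}
\Box U\ge\tfrac12|\nb A|^2+VU,\label{super}\\
\Box|\Ao|^2\le-\tfrac12|\nb A|^2+V|\Ao|^2-2U|A^-|^2,\label{sub}\\
c\,U\le1+|A|^2\le C\,U.\label{comp}
\end{gather}
\end{Proposition}

\begin{proof}
By Lemma \ref{codazzi} and $m\ge5$,
\[
|\nb\Ao|^2-\frac{|\nb H|^2}{m(m-1)}=|\nb A|^2-\frac{|\nb H|^2}{m-1}\ge\frac14|\nb A|^2 .
\]
So Lemma \ref{reaction} gives \eqref{super} and \eqref{sub} as long as $U\ge0$. Since $V\ge-2\mu$, the maximum principle gives $U\ge e^{-2\mu t}\min_{\mm_0}U$ during that time, and $U$ never reaches zero.

Choose $C_0$ with $|\Ao|^2\le C_0U$ at $t=0$. This inequality persists, because $\Box(|\Ao|^2-C_0U)\le V(|\Ao|^2-C_0U)$. Hence $U\le W\le(1+C_0)U$. Finally, $W$ is comparable to $1+|A|^2$, because $W\ge b$ and $|H|^2/m\le|A|^2\le mW$.
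\end{proof}

We record three consequences of \eqref{comp} and Lemma \ref{chen}:
\begin{equation}\label{basic}
1+|V|\le CU,\qquad|\nb U|^2\le CU|\nb A|^2,\qquad K\ge U/2 .
\end{equation}

\section{The traceless second fundamental form}

We come to the main estimate. Its geometric source is the fact that, in positive curvature, a symmetric $2$-tensor with small Hessian is close to a multiple of the metric.

\begin{Lemma}\label{ricci}
We have $U|\Ao|\le C\big(|\nb^2A|+U|A^-|\big)$.
\end{Lemma}

\begin{proof}
Diagonalize $h$ at the given point, with eigenvalues $\lambda_i$, and fix $i\ne j$. Then $A_{ij}=A^-_{ij}$, and the Ricci identity gives, with no summation,
\[
\big\la(\nb_i\nb_jA-\nb_j\nb_iA)(e_i,e_j),\nu\big\ra=K_{ij}(\lambda_j-\lambda_i)+\big\la R^\perp(e_i,e_j)A^-_{ij},\nu\big\ra .
\]
Here $K_{ij}\ge U/2$, and the normal curvature satisfies $|R^\perp|\le C(1+|A|^2)\le CU$. So $U|\lambda_i-\lambda_j|\le4|\nb^2A|+CU|A^-|$. The lemma follows from $|\Ao|^2=\frac1m\sum_{i<j}(\lambda_i-\lambda_j)^2+|A^-|^2$.
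\end{proof}

\begin{Lemma}\label{evG}
The function $G=|\nb A|^2/U$ satisfies
\[
\Box G\le-c\,U|\Ao|^2+CU\big(G+|A^-|^2\big).
\]
\end{Lemma}

\begin{proof}
Put $Z=\nb^2A-U^{-1}\nb U\otimes\nb A$. The quotient rule gives
\begin{align*}
\Box G&=\frac{\Box|\nb A|^2}{U}-\frac GU\,\Box U+\frac{2\la\nb|\nb A|^2,\nb U\ra}{U^2}-\frac{2|\nb A|^2|\nb U|^2}{U^3}\\
&=\frac{\Box|\nb A|^2+2|\nb^2A|^2}{U}-\frac GU\,\Box U-\frac{2|Z|^2}{U}.
\end{align*}
By Lemma \ref{evgrad} and \eqref{comp}, the first term in the last line is at most $C|\nb A|^2=CUG$. By \eqref{super}, the second is at most $-\frac12G^2-VG$. Using \eqref{basic} we obtain
\[
\Box G\le-\Big(\frac{2|Z|^2}{U}+\frac{G^2}{2}\Big)+CUG .
\]
The two terms in parentheses control the whole Hessian. Indeed, by \eqref{basic},
\[
\frac{|\nb^2A|^2}{U}\le\frac{2|Z|^2}{U}+\frac{2|\nb U|^2|\nb A|^2}{U^3}\le\frac{2|Z|^2}{U}+CG^2 .
\]
Hence $\Box G\le-c|\nb^2A|^2/U+CUG$. Lemma \ref{ricci} gives $|\nb^2A|^2/U\ge cU|\Ao|^2-CU|A^-|^2$, which completes the proof.
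\end{proof}

\begin{Theorem}\label{key}
There is $\sigma\in(0,1)$ such that, on $\mm\times[0,T)$,
\[
|\Ao|^2+\frac{|\nb A|^2}{U}\le Ce^{-\sigma t}\,U^{1-\sigma}.
\]
\end{Theorem}

\begin{proof}
Let $\Phi=|\Ao|^2+\ep G$. We combine \eqref{sub} with Lemma \ref{evG}, and use $|\nb A|^2=UG$ and $V|\Ao|^2\le V\Phi+C\ep UG$. This gives
\[
\Box\Phi\le V\Phi-c\,\ep U|\Ao|^2-\big(\tfrac12-C\ep\big)UG-(2-C\ep)U|A^-|^2,
\]
with $c,C$ independent of $\ep$. Fix $\ep>0$ with $C\ep\le\frac14$. Then, for some constant $\theta>0$,
\[
\Box\Phi\le(V-\theta U)\Phi .
\]
By \eqref{basic} we can choose $\sigma\in(0,1)$ with $\sigma(1+V)\le\theta U$. Let $\Psi=e^{-\sigma t}U^{1-\sigma}$. Since $x\mapsto x^{1-\sigma}$ is increasing and concave, \eqref{super} gives
\[
\Box\Psi\ge\big((1-\sigma)V-\sigma\big)\Psi\ge(V-\theta U)\Psi .
\]
Choose $C$ with $\Phi\le C\Psi$ at $t=0$. By the maximum principle the same inequality holds on $[0,T)$.
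\end{proof}

Before separating the two cases, we derive the global information that both will use. Let $\Lambda(t)=\max_{\mm_t}U$, and read $(T-t)^{-1}$ as $0$ when $T=\infty$.

\begin{Proposition}\label{global}
For $t$ close enough to $T$,
\[
\diam(\mm,g(t))\le14\,\Lambda^{-1/2},\qquad\min_{\mm_t}U\ge\frac\Lambda2,\qquad\Lambda\le C\Big(1+\frac1{T-t}\Big).
\]
\end{Proposition}

\begin{proof}
By \eqref{basic} and Theorem \ref{key},
\[
|\nb U|\le\eta\,\Lambda^{3/2},\qquad\text{where }\eta=Ce^{-\sigma t/2}\Lambda^{-\sigma/2}.
\]
We have $\eta\to0$ as $t\to T$. If $T=\infty$ this is because $\Lambda\ge c$, and if $T<\infty$ it is because $\Lambda\to\infty$ by (S1) and \eqref{comp}.

Once $\eta\le\frac1{14}$, consider the closed ball of radius $7\Lambda^{-1/2}$ about a maximum point of $U$. On this ball $U\ge\Lambda/2$, and so $K\ge\Lambda/4$. By the Bonnet--Myers argument, a minimizing geodesic inside it has length at most $2\pi\Lambda^{-1/2}<7\Lambda^{-1/2}$. The ball is therefore all of $\mm$, which proves the first two claims.

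Next, $V\ge2(m-1)(W-b)-2\mu\ge2U-C$. So there is $C_1$ such that $\Box U\ge U^2$ wherever $U\ge C_1$. If $\min_{\mm_t}U>C_1$ at some time $t$, comparison with $y'=y^2$ gives $T-t\le(\min_{\mm_t}U)^{-1}$. Hence $\min_{\mm_t}U\le\max\{C_1,(T-t)^{-1}\}$, and the third claim follows from the second.
\end{proof}

\section{Finite maximal time}

Here we assume $T<\infty$ and write $\tau=T-t$. By (S1), \eqref{comp} and Proposition \ref{global}, for small $\tau$ we have
\begin{equation}\label{typeI}
c/\tau\le U\le C/\tau,\qquad\diam(\mm,g(t))\le C\sqrt\tau .
\end{equation}

\begin{Proposition}
The maps $F_t$ converge uniformly to a point $q\in\cp^n$.
\end{Proposition}

\begin{proof}
The speed $|H|\le C\tau^{-1/2}$ is integrable in time, so $F_t$ converges uniformly. The diameter tends to zero, so the limit is constant.
\end{proof}

This is case 1) of Theorem \ref{main}. The next result is not needed for that theorem; it shows that the same estimate also gives roundness.

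\begin{Proposition}\label{round}
As $t\to T$, the maps $\tilde F_t=(2m\tau)^{-1/2}\exp_q^{-1}\circ F_t$ converge smoothly to an embedding of $\mm$ onto a round unit $m$-sphere in $T_q\cp^n$.
\end{Proposition}

\begin{proof}
By \eqref{typeI} and (S2), $|\nb^jA|\le C_j\tau^{-(j+1)/2}$. Theorem \ref{key}, together with (S3) and induction on $j$, improves this to
\[
\tau^{1/2}|\Ao|=O(\tau^\delta),\qquad\tau^{(j+1)/2}|\nb^jA|=O(\tau^\delta)\quad(j\ge1).
\]
Here and below $\delta>0$ may depend on $j$. The trace of \eqref{evA} now reads
\[
\nb_tH=\tfrac1m|H|^2H+O(\tau^{\delta-3/2}).
\]
Since $|H|^2$ is comparable to $1/\tau$, this gives $\partial_t|H|^{-2}=-\frac2m+O(\tau^\delta)$. Integrating up to $T$, we find $|H|^2=\frac m{2\tau}(1+O(\tau^\delta))$.

The metrics $\tilde g=g/(2m\tau)$ satisfy $\partial_t\tilde g=(g/\tau-2\la H,A\ra)/(2m\tau)$. By the estimates above, this tensor and each of its covariant derivatives have $\tilde g$-norm $O(\tau^{\delta-1})$, which is integrable. The ambient time derivative of $H$ is $\nb_tH-\la H,\nb_iH\ra e_i$, so that of $\sqrt\tau H$ is also $O(\tau^{\delta-1})$. Thus, in normal coordinates at $q$, the vector $\sqrt\tau H$ converges uniformly, and so does $\tilde F_t=-(2m\tau)^{-1/2}\int_t^TH\,ds$.

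The rescaled ambient metrics converge smoothly to the Euclidean one on compact sets. By (S4), $\tilde F_t$ converges smoothly to an immersion with $\Ao=0$ and $|H|=m$. Such an immersion of a closed connected manifold covers a unit $m$-sphere, and it is an embedding because $m\ge2$.
\end{proof}

\section{Infinite maximal time}

Now let $T=\infty$. By Proposition \ref{global}, both $U$ and the diameter are bounded, and Theorem \ref{key} becomes
\begin{equation}\label{decay}
|\Ao|^2+|\nb A|^2\le Ce^{-\sigma t}.
\end{equation}
It remains to control the mean curvature.

\begin{Lemma}\label{Adecay}
We have $|A|^2\le Ce^{-\sigma t}$.
\end{Lemma}

\begin{proof}
By \eqref{evH} and \eqref{decay}, $\Box|H|^2\ge|H|^2-C_2e^{-\sigma t}$ for some constant $C_2>0$. So the bounded function $u=|H|^2-C_2e^{-\sigma t}$ satisfies $\Box u\ge u$. If its minimum were positive at some time, it would grow exponentially afterwards. Each $\mm_t$ therefore has a point where $|H|^2\le C_2e^{-\sigma t}$. The claim follows from \eqref{decay} and the diameter bound.
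\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By (S2) every $\nb^jA$ is bounded. By Lemma \ref{Adecay}, (S3) and induction, each of them decays exponentially. Since $\partial_tF=H$ and $\partial_tg=-2\la H,A\ra$, it follows from (S4) that $F_t$ converges smoothly to an immersion $F_\infty$ with $A=0$.

Part 2) of Lemma \ref{codazzi} shows that the tangent spaces of $F_\infty$ are invariant under $J$. In particular $m$ is even. Being totally geodesic, $F_\infty$ maps $\mm$ into the linear subspace $\cp^{m/2}$ tangent to it at any chosen point. It is then a local isometry from a closed connected manifold to the simply connected space $\cp^{m/2}$, and hence an isometry.
\end{proof}

\begin{thebibliography}{LXZ}

\bibitem[AB]{AB} B. Andrews and C. Baker, \emph{Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. 85 (2010), 357--395.

\bibitem[Ba]{Ba} C. Baker, \emph{The mean curvature flow of submanifolds of high codimension}, PhD thesis, arXiv:1104.4409.

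\bibitem[BN]{BN} C. Baker and H. T. Nguyen, \emph{Evolving pinched submanifolds of the sphere by mean curvature flow}, arXiv:2004.12259.

\bibitem[Br]{Br} S. Brendle, \emph{Ricci Flow and the Sphere Theorem}, Grad. Stud. Math. 111, Amer. Math. Soc., 2010.

\bibitem[BH]{BH} S. Brendle and G. Huisken, \emph{A fully nonlinear flow for two-convex hypersurfaces in Riemannian manifolds}, Invent. Math. 210 (2017), 559--613.

\bibitem[Ch]{Ch} B.-Y. Chen, \emph{Some pinching and classification theorems for minimal submanifolds}, Arch. Math. 60 (1993), 568--578.

\bibitem[Cw]{Cw} T.-K. A. Chow, \emph{Tensorial pinching by deforming curvature cones in higher codimension mean curvature flow}, arXiv:2610.25610.

\bibitem[Ha]{Ha} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem[H1]{H1} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. 20 (1984), 237--266.

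\bibitem[H2]{H2} G. Huisken, \emph{Contracting convex hypersurfaces in Riemannian manifolds by their mean curvature}, Invent. Math. 84 (1986), 463--480.

\bibitem[H3]{H3} G. Huisken, \emph{Deforming hypersurfaces of the sphere by their mean curvature}, Math. Z. 195 (1987), 205--219.

\bibitem[HS]{HS} G. Huisken and C. Sinestrari, \emph{Mean curvature flow with surgeries of two-convex hypersurfaces}, Invent. Math. 175 (2009), 137--221.

\bibitem[Ko]{Ko} N. Koike, \emph{The behaviour of the mean curvature flow for pinched submanifolds in rank one symmetric spaces}, Osaka J. Math. 59 (2022), 905--950.

\bibitem[LX]{LX} L. Lei and H. Xu, \emph{Mean curvature flow of arbitrary codimension in complex projective spaces}, arXiv:1605.07963.

\bibitem[LXZ]{LXZ} K. Liu, H. Xu and E. Zhao, \emph{Mean curvature flow of higher codimension in Riemannian manifolds}, arXiv:1204.0107.

\bibitem[PS]{PS} G. Pipoli and C. Sinestrari, \emph{Mean curvature flow of pinched submanifolds of $\cp^n$}, Comm. Anal. Geom. 25 (2017), 799--846; arXiv:1502.00519.

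\bibitem[Sm]{Sm} K. Smoczyk, \emph{Mean curvature flow in higher codimension: introduction and survey}, arXiv:1104.3222.

\bibitem[V]{V} A. A. Vogiatzi, \emph{High codimension mean curvature flow in the complex projective space}, arXiv:2311.01407.

\end{thebibliography}

\end{document}
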